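\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}_{reg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\title[Mod 2 monodromy of the $SL_2$ Hitchin fibration]
{A short computation of the mod 2 monodromy of the $SL_{2}$ Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schaposnik's description of the mod 2 monodromy group
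of the $SL(2,\mathbb{C})$ Hitchin fibration. It uses one explicit loop and the
connectedness of one variety, and requires no knowledge of the fundamental
group of the regular locus.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 3$ with canonical bundle
$K$. An $SL(2,\mathbb{C})$-Higgs bundle on $\Sigma$ consists of a rank 2
holomorphic bundle $E$ with trivial determinant and a traceless holomorphic map
$\Phi:E\to E\otimes K$. On the moduli space $\mathcal{M}$ of semistable pairs,
the determinant of $\Phi$ defines the Hitchin fibration \cite{Hit}
\[h:\mathcal{M}\longrightarrow\mathcal{A}:=H^{0}(\Sigma,K^{2}).\]
Over the Zariski open set $\A$ of differentials with $4g-4$ simple zeros, $h$ is
a bundle of tori of real dimension $6g-6$. The group $\pi_1(\A)$ therefore acts
on the first mod 2 homology and cohomology of a fibre, through a subgroup
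$G\subset GL(6g-6,\Z_2)$.

In Section \ref{sec:fibres} we describe the points of order two in a fibre by
square roots of divisors on $\Sigma$, and in Section \ref{sec:action} we read
off an upper bound for $G$. In Section \ref{sec:transvections} we find a family
of transvections in $G$, and in Section \ref{sec:group} we check that they
attain the bound. This gives a new proof of the main theorem of \cite{Sch}:

\begin{theorem}[Schaposnik]\label{thm}
The monodromy group $G$ on the first mod 2 (co)homology of the regular fibres
of $h$ consists, in a suitable basis, of all the matrices
\begin{equation}\label{matrix}
\left(\begin{array}{c|c} I_{2g}&A\\\hline 0&\pi\end{array}\right),
\end{equation}
where
\begin{itemize}
\item $\pi$ is the action of an element of the symmetric group $S_{4g-4}$ on
$\Z_2^{4g-5}/(1,\dots,1)$, with $\Z_2^{4g-5}\subset\Z_2^{4g-4}$ the subspace of
vectors of even weight;
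\item $A$ is an arbitrary $2g\times(4g-6)$ matrix over $\Z_2$.
\end{itemize}
\end{theorem}

As in \cite{Sch}, the matrices act on points of order two, written as columns.
The same matrices act on cohomology classes, written as rows (see Section
\ref{sec:action}). The hypothesis $g\geq3$ is that of \cite[\S5]{Sch}, and the
statement is false for $g=2$ (Remark \ref{rem:genus}). In Section
\ref{sec:orbits} we recover the count of orbits, which is applied in \cite{Sch}
to $SL(2,\mathbb{R})$-Higgs bundles.

The proof in \cite{Sch} starts from generators of the integral monodromy, which
Copeland \cite{Cop} obtained from surface braid groups and a cell decomposition
of a hyperelliptic curve, and proceeds by a calculation on a graph. Baraglia and
Schaposnik \cite{BS} gave a more geometric treatment. They identify the image of
$\pi_1(\A)$ in the braid group of $\Sigma$, prove that it is generated by swaps
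of pairs of points, lift the swaps to $\A$, and show that the lifts act as Dehn
twists of the spectral curve. Baraglia \cite{Bar} treated all ranks by means of
vanishing lattices. The papers \cite{Cop,BS,Bar} describe the monodromy over
$\Z$, which we do not attempt.

The proof below needs no braid groups, generators of $\pi_1(\A)$, cycles on the
spectral curve, or Picard--Lefschetz formula. Its pattern is borrowed from
Harris's proof of the uniform position theorem \cite{Har},
\cite[Ch.~III, \S1]{ACGH}, where a simple tangency gives one transposition and
a connected incidence variety gives all the others. The observation made here
is that adding a square root of $\OO(p+q)$ to the incidence variety yields the
block $A$ together with the block $\pi$. Besides the spectral description of
the fibres, recalled next, we use only textbook facts such as the theorems of
Riemann--Roch, Abel--Jacobi and Bertini.

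\section{Points of order two in the regular fibres}\label{sec:fibres}

Let $a\in\A$ and let $B\subset\Sigma$ be its set of zeros. The spectral curve
$S$ is defined in the total space of $K$ by $\eta^2+a=0$, where $\eta$ is the
tautological section. It is a smooth double cover $\rho:S\to\Sigma$, branched
over $B$, with involution $\tau:\eta\mapsto-\eta$. Its Prym variety
\[P=P_a:=\ker\big(\Nm:\Jac(S)\to\Jac(\Sigma)\big)\]
is a connected abelian variety of dimension $3g-3$. For a fixed square root
$K^{1/2}$, the map $M\mapsto(\rho_*(M\otimes\rho^*K^{1/2}),\rho_*\eta)$
identifies the family of the $P_a$ with the restriction of $h$ over $\A$
\cite[\S8]{Hit}, \cite{BNR}.

We write $P[2]\cong\Z_2^{6g-6}$ and $J[2]\cong\Z_2^{2g}$ for the 2-torsion
subgroups of $P$ and $\Jac(\Sigma)$, and use additive notation in both. A subset
$T\subset B$ is regarded as a reduced divisor, and $\tilde T$ denotes its
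reduced preimage in $S$, so that $\rho^*T=2\tilde T$.

\begin{definition}
A \emph{root pair} $(L,T)$ consists of a subset $T\subset B$ and a class
$L\in\Pic(\Sigma)$ with $L^2\cong\OO(T)$. We associate to it the line bundle
$[L,T]:=(\rho^*L)(-\tilde T)$ on $S$.
\end{definition}

\begin{definition}
Let $W$ be the $\Z_2$-vector space of subsets of $B$ of even cardinality, under
the symmetric difference $\triangle$, modulo $\{\emptyset,B\}$. The class of $T$
is denoted by $\overline T$.
\end{definition}

Thus $W$ is the space $\Z_2^{4g-5}/(1,\dots,1)$ of Theorem \ref{thm}. The
following description of $P[2]$ is classical (see \cite[\S3]{Mum} and
\cite[\S4]{RR}), and we include a proof.

\begin{proposition}\label{prop:exact}
The elements of $P[2]$ are the bundles $[L,T]$, and there is an exact sequence
\[0\longrightarrow J[2]\xrightarrow{\ \rho^*\ }P[2]
\xrightarrow{\ \partial\ }W\longrightarrow0,
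\qquad \partial[L,T]=\overline T.\]
An element $x\in P[2]$ can be written as $[L,T]$ for either of the two
complementary subsets $T$ which represent $\partial x$.
\end{proposition}

\begin{proof}
There are $2^{4g-5}$ even subsets $T$, and for each of them $\OO(T)$ has $2^{2g}$
square roots. Hence the root pairs form a group of order $2^{6g-5}$ under
\[(L,T)\cdot(L',T')=\big((L\otimes L')(-(T\cap T')),\ T\triangle T'\big).\]
The square and the norm of $[L,T]$ are trivial, and $(L,T)\mapsto[L,T]$ is a
homomorphism to $P[2]$.

A pair $(L,T)$ lies in the kernel exactly when $\rho^*L$ has a section $s$ with
divisor $\tilde T$. This divisor is $\tau$-invariant, so $\tau^*s=\pm s$. If
$\tau^*s=s$, then $s$ is pulled back from $\Sigma$ and has even order at each
ramification point, whence $(L,T)=(\OO,\emptyset)$. If $\tau^*s=-s$, then $s$
vanishes at every ramification point, so $T=B$. In that case $s/\eta$ is
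invariant and nowhere zero, whence $L\cong K$. As $\eta$ has divisor $\tilde B$,
the kernel is $\{(\OO,\emptyset),(K,B)\}$.

The image therefore has order $2^{6g-6}$, and $P[2]$ is the group of root pairs
modulo $(K,B)$. All the assertions follow from this.
\end{proof}

From now on we identify $J[2]$ with its image in $P[2]$.

\section{The monodromy action on root pairs}\label{sec:action}

For a torus $P$ with lattice $\Lambda$ one has canonically
$P[2]=\frac12\Lambda/\Lambda\cong H_1(P,\Z_2)$. Parallel transport in mod 2
homology is thus path lifting in the finite covering $\bigcup_aP_a[2]\to\A$, and
$G$ is the image of $\pi_1(\A,a)$ in $GL(P[2])$. The cohomology $H^1(P,\Z_2)$ is
the dual space: if a loop acts on columns $x\in P[2]$ by $x\mapsto Mx$, it pulls
back cohomology classes, written as rows in the dual basis, by
$\xi\mapsto\xi M$. So it suffices to work with $P[2]$.

Root pairs make the path lifting explicit. Along a path $a_t$ in $\A$ the zeros
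move continuously and stay distinct, so a subset $T\subset B$ moves through
subsets $T_t$. Squaring is a covering map $\Pic^d(\Sigma)\to\Pic^{2d}(\Sigma)$,
so a square root $L$ of $\OO(T)$ extends uniquely to a continuous family of
square roots $L_t$ of $\OO(T_t)$. Then $[L_t,T_t]\in P_{a_t}[2]$ depends
continuously on $t$, and is the lift starting at $[L,T]$.

\begin{definition}
Let $\Gamma\subset GL(P[2])$ be the group of linear automorphisms which are the
identity on $J[2]$ and act on $W$ by a permutation of $B$.
\end{definition}

In a basis of $P[2]$ formed by a basis of $J[2]$ followed by lifts of a basis of
$W$, the group $\Gamma$ is exactly the group of matrices \eqref{matrix}.

\begin{proposition}\label{prop:upper}
The monodromy group $G$ is contained in $\Gamma$.
\end{proposition}

\begin{proof}
If $T=\emptyset$ then $L_t$ is constant. In general, a loop carries $T$ to its
image under the permutation which the loop induces on $B$.
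\end{proof}

\section{Transvections in the monodromy group}\label{sec:transvections}

For the opposite inclusion we have to produce elements of $G$. They will be
attached to the root pairs in which $T$ has two points.

\begin{definition}
Let $\Delta\subset P[2]$ be the set of elements $[L,\{p,q\}]$ with $p\neq q$ in
$B$. For $x=[L,T]$ and $v=[L',T']$ in $P[2]$, put
\[\langle x,v\rangle:=|T\cap T'|\bmod 2,\qquad
\sigma_v(x):=x+\langle x,v\rangle v.\]
\end{definition}

Since $T$ and $T'$ are even, this pairing is well defined, bilinear and
alternating, and depends only on $\partial x$ and $\partial v$. By Section
\ref{sec:action}, parallel transport $\phi$ along any path preserves the sets
$\Delta$ and the pairing, so
\begin{equation}\label{conj}
\phi\,\sigma_v\,\phi^{-1}=\sigma_{\phi(v)}.
\end{equation}

\begin{proposition}\label{prop:one}
The group $G$ contains $\sigma_v$ for some $v\in\Delta$.
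\end{proposition}

\begin{proof}
As $\A$ is connected, \eqref{conj} allows us to choose the base point. Fix
$r\in\Sigma$. The bundles $K^2$ and $K^2(-2r)$ have degree at least $4g-6\geq2g$,
so they have no base points. Hence there is $b\in\mathcal{A}$ with $b(r)\neq0$,
and by Bertini's theorem there is $a_0\in\mathcal{A}$ with a double zero at $r$
and $4g-6$ simple zeros elsewhere. Choose a coordinate $z$ centred at $r$ in
which $a_0/b=z^2$, and set
\[a_t=a_0-tb,\qquad |t|\leq\epsilon.\]
For small $\epsilon$, the zeros of $a_t$ are the points $z=\pm\sqrt t$ and $4g-6$
further simple zeros. By the implicit function theorem, each of the latter is a
continuous function of $t$ on the whole disc. Take $a_\epsilon$ as base point,
let $p,q$ be its zeros $z=\pm\sqrt\epsilon$, and let $\sigma\in G$ be the
monodromy of the circle $|t|=\epsilon$. This loop exchanges $p$ and $q$ and fixes
the other zeros.

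Consider the non-zero linear form $\lambda[L,T]=|T\cap\{p,q\}|\bmod2$ on $P[2]$.
Passing to the complement of $T$ if necessary, we can write any element of
$\ker\lambda$ as $[L,T]$ with $p,q\notin T$. Then $T_t$ is defined on the whole
disc, and so is $L_t$, because the disc is simply connected. Therefore $\sigma$
fixes the hyperplane $\ker\lambda$ pointwise, which means that
\[\sigma(x)=x+\lambda(x)v\]
for some $v\in P[2]$. Now take $x=[L,T]$ with $p\in T$ and $q\notin T$. The loop
replaces $p$ by $q$ in $T$, so
$\partial v=\partial\sigma(x)+\partial x=\overline{\{p,q\}}$. Hence $v\in\Delta$
and $\lambda=\langle\,\cdot\,,v\rangle$, that is, $\sigma=\sigma_v$.
\end{proof}

\begin{proposition}\label{prop:transitive}
The group $G$ acts transitively on $\Delta$.
\end{proposition}

\begin{proof}
Recall that a connected complex manifold stays path connected when a proper
closed analytic subset is removed. The space
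\[Y=\{(p,q,L)\in\Sigma\times\Sigma\times\Pic^1(\Sigma):\ L^2\cong\OO(p+q)\}\]
is an unramified covering of $\Sigma\times\Sigma$ whose fibres are
$J[2]$-orbits. If $q$ is fixed and $p$ runs round a loop $c$, then $L$ is
translated by the half period
\[\tfrac12\textstyle\int_c\ \in\ H^0(\Sigma,K)^*/H_1(\Sigma,\Z)=\Jac(\Sigma).\]
Every element of $J[2]$ is such a half period. So $Y$ is connected, and so is
its open subset $Y'$ where $p\neq q$. Next let
\[X=\{(p,q,L,a')\in Y'\times\mathcal{A}:\ a'(p)=a'(q)=0\}.\]
As $\deg K^2(-p-q)=4g-6>2g-2$, the evaluation map
$\mathcal{A}\to K^2_p\oplus K^2_q$ is always onto. Thus $X$ is a vector bundle
over $Y'$, and hence a connected complex manifold. Its non-empty Zariski open
subset $X_{reg}$ where $a'\in\A$ is therefore path connected.

Given $[L,\{p,q\}]$ and $[L',\{p',q'\}]$ in $\Delta$, join $(p,q,L,a)$ to
$(p',q',L',a)$ by a path $(p_t,q_t,L_t,a_t)$ in $X_{reg}$. Then $a_t$ is a loop
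in $\A$, and its lift $[L_t,\{p_t,q_t\}]$ runs from the first element to the
second.
\end{proof}

\section{The monodromy group on $P[2]$}\label{sec:group}

What remains is linear algebra. As in \cite[\S6]{Sch} and \cite[\S4]{BS}, the
block $A$ is obtained by multiplying two elements which induce the same
transposition.

\begin{main}
The monodromy group $G$ is the group $\Gamma$ of all matrices \eqref{matrix}.
\end{main}

\begin{proof}
We have $G\subset\Gamma$ by Proposition \ref{prop:upper}. By Propositions
\ref{prop:one} and \ref{prop:transitive} and equation \eqref{conj}, the group $G$
contains $\sigma_v$ for every $v\in\Delta$.

Given $p\neq q$ in $B$, choose $v=[L,\{p,q\}]\in\Delta$. The map induced by
$\sigma_v$ on $W$ adds $\{p,q\}$ to $T$ precisely when $T$ contains exactly one
of $p$ and $q$, so it is the transposition of $p$ and $q$. Transpositions
generate $S_{4g-4}$, and so every block $\pi$ occurs in $G$.

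It is now enough to show that $G$ contains the elements of $\Gamma$ with $\pi=I$.
These are the maps $x\mapsto x+A(\partial x)$ with $A\in\Hom(W,J[2])$, and
composing two of them adds the maps $A$. For $u\in J[2]$ we have $v+u\in\Delta$.
Since $\langle\,\cdot\,,u\rangle=0$ and $\langle v,v\rangle=0$,
\[\sigma_{v+u}\,\sigma_v(x)=x+\langle x,v\rangle v+\langle x,v\rangle(v+u)
=x+\langle x,v\rangle u.\]
So $A=\lambda_{pq}\otimes u$ occurs in $G$ for all $p\neq q$ and all $u$, where
$\lambda_{pq}(\overline T)=|T\cap\{p,q\}|\bmod2$. The forms $\lambda_{pq}$ span
$W^*$, because a subset which meets every pair evenly is $\emptyset$ or $B$.
Hence the maps $\lambda_{pq}\otimes u$ span $\Hom(W,J[2])$, and $G=\Gamma$.
\end{proof}

\begin{remark}\label{rem:genus}
The hypothesis $g\geq3$ entered only in Section \ref{sec:transvections}, and it
cannot be dropped. For $g=2$ the set $B$ is always the union of two fibres of the
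hyperelliptic map (see \cite[\S5]{Cop}). This partition is a non-zero element of
$W\cong\Z_2^2$ fixed by $G$, whereas $S_4$ permutes the three non-zero elements
transitively. So in genus 2 the group $G$ is strictly smaller than $\Gamma$.
\end{remark}

\section{The orbits in $P[2]$}\label{sec:orbits}

Finally, we state the orbit count of \cite[\S9]{Sch} in terms of root pairs.

\begin{corollary}
The group $G$ has $2^{2g}+g-1$ orbits in $P[2]$. They are the points of $J[2]$
and, for $1\leq m\leq g-1$, the sets $\{[L,T]:|T|=2m\}$.
\end{corollary}

\begin{proof}
The points of $J[2]$ are fixed. If $\partial x\neq0$, then $A(\partial x)$ takes
every value in $J[2]$ as $A$ varies, so the orbit of $x$ is the full preimage of
the $S_{4g-4}$-orbit of $\partial x=\overline T$. That orbit is determined by the
smaller of $|T|$ and $4g-4-|T|$, which takes the values $2,4,\dots,2g-2$.
\end{proof}

\end{document}
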